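\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}[1]{\mathbb{P}\left( #1 \right)}
\newcommand{\scal}[2]{\left\langle #1, #2 \right\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Sharp Gaussian tail bounds for spheres and balls]{Sharp Gaussian tail bounds for sums of random vectors uniform on Euclidean spheres and balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find, in every dimension $d\geq 2$, the best constants with which tails of weighted sums of independent random vectors uniform on the Euclidean sphere, or on the ball, are dominated by the Gaussian tail of matching covariance. This answers a question of He, Tkocz and Wyczesany (2023) and shows that the optimal universal constant in Oleszkiewicz's comparison problem is $e$. The main tool is the Archimedean relation between spheres and balls, which makes log-concavity available for sums of spherical vectors.
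\end{abstract}

\maketitle

\section{Introduction}

Exponential moment bounds capture the Gaussian rate of decay of the tails of a sum of independent random variables, but they lose a factor which grows with the threshold. For independent random signs $\varepsilon_j$ this loss can be removed. Confirming a suggestion of Efron \cite{Ef}, Pinelis proved in \cite{P1} that
\begin{equation}\label{eq:signs}
\p{\Big|\sum_{j=1}^n a_j\varepsilon_j\Big|\geq t}\leq C\,\p{|g|\geq t},\qquad t>0,
\end{equation}
where $\sum a_j^2=1$, $g$ is a standard Gaussian random variable and $C$ is universal. Bobkov, G\"otze and Houdr\'e in \cite{BGH} gave a proof by induction on $n$. The best constant, $C=3.17..$, was eventually found by Bentkus and Dzindzalieta in \cite{BD}; it is attained at $n=2$.

Oleszkiewicz conjectured that \eqref{eq:signs} extends to random vectors uniform on the unit sphere in $\R^d$, with a constant independent of $d$. For $d\geq2$, this was confirmed by Nayar and Tkocz in \cite{NT} with the constant $397$, and independently by Pinelis in \cite{P2} with $2e^3/9=4.46..$, which to our knowledge is the best value to date. More recently, He, Tkocz and Wyczesany in \cite{HTW} found the best constant, $1.345..$, for random variables uniform on $[-1,1]$. They asked for the best constants for Euclidean spheres and balls in higher dimensions (Remark 4 in \cite{HTW}). We answer both questions for every $d\geq 2$.

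Throughout, $|\cdot|$ is the Euclidean norm and $G$ is a standard Gaussian random vector in $\R^d$, independent of all the other random vectors.

\subsection{Spheres}

In contrast to the case of random signs, the extremal sum has just one term.

\begin{theorem}\label{thm:spheres}
Let $d\geq 2$ and let $\xi_1,\xi_2,\dots$ be i.i.d. random vectors uniform on the unit sphere $S^{d-1}$. For every $n\geq1$, real numbers $a_1,\dots,a_n$ with $\sum_{j=1}^n a_j^2=1$ and $t>0$, we have
\begin{equation}\label{eq:spheres}
\p{\Big|\sum_{j=1}^n a_j\xi_j\Big|\geq t}\leq C_d\,\p{|G|\geq t\sqrt d},\qquad C_d=\frac{1}{\mathbb{P}\big(|G|\geq\sqrt d\big)}.
\end{equation}
Equality holds for $n=1$ and $t=1$.
\end{theorem}

We have $C_2=e$, $C_3=2.55..$, $C_4=e^2/3$, and $C_d\to2$ by the central limit theorem. For $d\geq2$ the density of $|G|^2$ is log-concave, so $|G|^2$ exceeds its mean with probability at least $1/e$ (Gr\"unbaum's inequality). Thus $e$ is the best constant valid for all $d\geq2$ at once. For Steinhaus sums, that is $d=2$, the right hand side of \eqref{eq:spheres} is $e^{1-t^2}$.

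The theorem yields a sharp self-normalised bound in an arbitrary norm.

\begin{corollary}\label{cor:self}
Let $d\geq2$, let $X_1,\dots,X_n$ be independent rotationally invariant random vectors in $\R^d$ and let $\|\cdot\|$ be a norm on $\R^d$. Then
\[
\p{\Big\|\sum_{j=1}^n X_j\Big\|>t\Big(\sum_{j=1}^n|X_j|^2\Big)^{1/2}}\leq C_d\,\p{\|G\|>t\sqrt d},\qquad t>0.
\]
\end{corollary}
\begin{proof}
Conditioning on the lengths $|X_j|$ reduces the left hand side to $\p{\|S\|>t}$, with $S=\sum a_j\xi_j$ as above. Both $S$ and $G$ are products of their lengths and an independent uniform direction $\theta$. We condition on $\theta$ and apply \eqref{eq:spheres} at $t/\|\theta\|$.
\end{proof}

\subsection{Balls}

Our second result extends the main theorem of \cite{HTW} to all dimensions.

\begin{theorem}\label{thm:balls}
Let $d\geq 2$ and let $U_1,U_2,\dots$ be i.i.d. random vectors uniform on the unit ball $B_2^d$. For every $n\geq1$, real numbers $a_1,\dots,a_n$ with $\sum_{j=1}^n a_j^2=1$ and $t>0$, we have
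\begin{equation}\label{eq:balls}
\p{\Big|\sum_{j=1}^n a_jU_j\Big|\geq t}\leq C_d'\,\p{|G|\geq t\sqrt{d+2}},
\end{equation}
where
\[
C_d'=\max_{0\leq s\leq1}\frac{1-s^d}{\p{|G|\geq s\sqrt{d+2}}}.
\]
This constant is best possible, already for $n=1$.
\end{theorem}

For instance, $C_2'=e/2$. The central limit theorem gives $C'_d\to2$ (for the lower bound, take $s=1-d^{-3/4}$).

The induction from \cite{BGH}, which also underlies \cite{NT} and \cite{HTW}, handles $t^2\geq1+2/d$ for spheres and $t\geq1$ for balls. The best constants are decided below these thresholds. There we rely on the idea which Melbourne, Tkocz and Wyczesany used in \cite{MTW} to study anti-concentration: by Archimedes' theorem, a sum of vectors uniform on balls is a codimension $2$ projection of a sum of vectors uniform on spheres. They pass from tail bounds for spheres to density bounds for balls. We use the relation in the opposite direction. The sum for balls is log-concave, and this forces a regularity on the sum for spheres, which is not log-concave itself. Relaxing a tail problem to log-concave distributions is an idea of Barthe and Koldobsky from \cite{BK}.

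Sections \ref{sec:logconc} and \ref{sec:ind} develop these two tools. Sections \ref{sec:spheres} and \ref{sec:balls} then prove Theorems \ref{thm:spheres} and \ref{thm:balls}.

\section{Projections and log-concavity}\label{sec:logconc}

In this section $m\geq1$, $\kappa=m/2$ and $\sum_{j=1}^na_j^2=1$. We take independent $U_j$ uniform on $B_2^m$, independent $\xi_j$ uniform on $S^{m+1}$, and put
\[
Z=\Big|\sum_{j=1}^n a_jU_j\Big|^2,\qquad X=\Big|\sum_{j=1}^n a_j\xi_j\Big|^2,\qquad \Psi(x)=\p{Z\leq x}.
\]
Note that $\E Z=\frac{\kappa}{\kappa+1}$. For $x>0$, with $\Psi'$ the left derivative, we write
\[
\alpha=\frac{x\Psi'(x)}{\Psi(x)},\qquad w=1-\frac{\alpha}{\kappa}.
\]

\subsection{A probabilistic formula}

The next lemma is an integrated form of the density formula from Section 2.1 of \cite{MTW}, which for $m=1,2$ is due to K\"onig and Rudelson \cite{KR}.

\begin{lemma}\label{lm:formula}
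For every $x>0$, we have $0\leq\alpha\leq\kappa$ and $\p{X<x}=w\Psi(x)$.
\end{lemma}
\begin{proof}
Archimedes' theorem says that the first $m$ coordinates of a uniform point on $S^{m+1}$ form a uniform point in $B_2^m$ (see \cite{MTW}). Applied to each $\xi_j$, it shows that $\sum a_jU_j$ is distributed as the projection of $\sum a_j\xi_j$. Applied to the direction of $\sum a_j\xi_j$, it shows that this projection is distributed as $\sqrt X\,U$, with $U$ uniform on $B_2^m$ and independent of $X$. Hence
\[
\Psi(x)=\E\min\{1,(x/X)^\kappa\},\qquad x\Psi'(x)=\kappa\,\E\big[(x/X)^\kappa\1_{\{X\geq x\}}\big].
\]
Consequently, $\Psi(x)=\p{X<x}+x\Psi'(x)/\kappa$.
\end{proof}

\subsection{Probabilistic bounds}

Recall that convolutions of log-concave densities are log-concave, and that the distribution function of a log-concave density on $\R$ is log-concave (Pr\'ekopa \cite{Pr}).

\begin{lemma}\label{lm:tangent}
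Let $x>0$ be such that $\alpha>0$, and write $\Psi=\Psi(x)$. Then
\begin{equation}\label{eq:lower-part}
\E\big[Z\1_{\{Z\leq x\}}\big]\geq\frac{\alpha x\Psi}{\alpha+1-w/(m+3)}
\end{equation}
and
\begin{equation}\label{eq:tangent}
\frac{\kappa}{\kappa+1}\geq\frac{\alpha}{\alpha+1}\,x\Psi^{-1/\alpha}+\frac{\alpha wx\Psi}{(m+3)(\alpha+1)^2}.
\end{equation}
\end{lemma}
\begin{proof}
The density of $\sum a_jU_j$ has the form $p(|y|)$, with $p$ nonincreasing and log-concave. So, conditionally on $Z\leq x$, the variable $\sqrt{Z/x}$ has density $r^{m-1}q(r)$ on $(0,1)$, where $q$ is positive, nonincreasing and log-concave, with $q(1-)=2\alpha$. Let $\mu_j$ be the $j$th moment of this density and let $\ell=-q'/q$, which is nonnegative and nondecreasing. Integration by parts gives
\begin{equation}\label{eq:parts}
(m+j)\mu_j=2\alpha+\int_0^1r^{m+j}\ell(r)q(r)\dd r,\qquad j\geq0.
\end{equation}
Chebyshev's association inequality for the functions $r^2$, $\ell$ and the measure $r^mq(r)\dd r$ yields
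\[
(m+2)\mu_2-2\alpha\geq(m-2\alpha)\frac{\mu_3}{\mu_1}.
\]
By \eqref{eq:parts}, the numbers $\nu_j=(m+j)\mu_j$ are moments of a positive measure on $[0,1]$. Thus $\nu_0\nu_3\geq\nu_1\nu_2$, that is $\mu_3/\mu_1\geq\big(1+\frac{2}{m(m+3)}\big)\mu_2$. Since $m-2\alpha=mw\geq0$, the two inequalities give $\big(\alpha+1-\frac{w}{m+3}\big)\mu_2\geq\alpha$, which is \eqref{eq:lower-part}.

The density of $\log Z$ is proportional to $e^{\kappa s}p(e^{s/2})$, so it is log-concave. Hence $s\mapsto\log\Psi(e^s)$ is concave, and $\Psi(u)\leq(u/x)^\alpha\Psi$ for all $u>0$. With $u_0=x\Psi^{-1/\alpha}\geq x$, we obtain
\[
\E\big[Z\1_{\{Z>x\}}\big]\geq x(1-\Psi)+\int_x^{u_0}\big(1-(u/x)^\alpha\Psi\big)\dd u=\frac{\alpha}{\alpha+1}(u_0-x\Psi).
\]
Adding \eqref{eq:lower-part} and using $\frac{1}{A-\epsilon}\geq\frac1A+\frac{\epsilon}{A^2}$ with $A=\alpha+1$, $\epsilon=\frac{w}{m+3}$, gives \eqref{eq:tangent}.
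\end{proof}

For small $x$, a single summand minimises $\Psi(x)$. Results of this kind for $m=1$ and $m=2$ are in \cite{BK} and \cite{KK}.

\begin{corollary}\label{cor:small}
For $0<x\leq e^{-1/(\kappa+1)}$, we have $\Psi(x)\geq x^\kappa$.
\end{corollary}
\begin{proof}
If $\alpha=0$, then $\Psi(x)=1$. Otherwise, \eqref{eq:tangent} gives $\log\Psi(x)\geq\psi(\alpha)$, where $\psi(s)=s\log\frac{x(\kappa+1)s}{\kappa(s+1)}$. We have $\psi''(s)=\frac{1}{s(s+1)^2}>0$ and $\psi'(\kappa)=\log x+\frac1{\kappa+1}\leq0$. Thus $\psi(\alpha)\geq\psi(\kappa)=\kappa\log x$.
\end{proof}

\section{Large thresholds: The inductive step}\label{sec:ind}

We treat the two distributions together. Let $V,V_1,V_2,\dots$ be i.i.d. random vectors in $\R^d$, either uniform on the sphere, in which case we set $D=d$ and $t_*=\sqrt{1+2/d}$, or uniform on the ball, in which case $D=d+2$ and $t_*=1$. The following lemma is a multivariate counterpart of the averaging estimates from \cite{BGH} and \cite{HTW}.

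\begin{lemma}\label{lm:step}
Let $0<a<1$, $b=\sqrt{1-a^2}$ and $t\geq t_*$. Then
\[
\p{\big|aV+bG/\sqrt D\big|\geq t}\leq\p{|G|\geq t\sqrt D}.
\]
\end{lemma}
\begin{proof}
Let $W_a=aV+bG/\sqrt D$, so that $\partial_aW_a=(V-aW_a)/b^2$. For a smooth nondecreasing function $\psi$ with bounded derivative, vanishing on $[0,t]$, we have
\[
\partial_a\E\psi(|W_a|)=b^{-2}\,\E\Big[\psi'(|W_a|)\Big(\scal{V}{W_a/|W_a|}-a|W_a|\Big)\Big].
\]
Such functions approximate $\1_{(t,\infty)}$. It thus suffices to show that for every $0<a<1$, every unit vector $\theta$ and every $r\geq t_*$,
\begin{equation}\label{eq:drift}
\E\big[\scal{V}{\theta}\,\big|\,W_a=r\theta\big]\leq ar.
\end{equation}
The conditional law of $V$ is its original law reweighted by $e^{\mu\scal{v}{\theta}+\lambda(1-|v|^2)}$, where
\[
K=\frac D2,\qquad \lambda=\frac{Ka^2}{b^2},\qquad \mu=\frac{2Kar}{b^2}.
\]
We put $q=\mu^2/4$ and, for $c\geq1$,
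\[
f_c=f_c(q)=\sum_{i\geq0}\frac{q^i}{i!\,\Gamma(c+i)},\qquad \rho_c=\frac{f_{c+1}}{f_c}.
\]
Comparing coefficients, $f_c'=f_{c+1}$ and $f_c=cf_{c+1}+qf_{c+2}$, so $1/\rho_c=c+q\rho_{c+1}$. In terms of modified Bessel functions, $f_c=q^{(1-c)/2}I_{c-1}(2\sqrt q)$. The classical Tur\'an-type inequality $I_{c-1}I_{c+1}\leq I_c^2$ from \cite{TN} therefore reads $\rho_{c+1}\leq\rho_c$. We combine it with the recurrence in the manner of Amos \cite{Am}.

\emph{The sphere.} Here $\E e^{\mu\scal{V}{\theta}}=\Gamma(K)f_K$. The left hand side of \eqref{eq:drift} is the logarithmic derivative of this in $\mu$, namely $\mu\rho_K/2$, so we need $\rho_K\leq b^2/K$. If this failed, we would have $q\rho_{K+1}=1/\rho_K-K<\lambda$, and then
\[
\frac{Kr^2}{b^2}=\frac q\lambda<\frac1{\rho_{K+1}}=K+1+q\rho_{K+2}<K+1+\lambda=\frac{K}{b^2}+1.
\]
This contradicts $r^2\geq1+1/K$.

\emph{The ball.} Let $\Sigma_i=\sum_{j\geq0}\lambda^jf_{K+i+j}$. Integrating in polar coordinates, and then term by term,
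\[
\E e^{\mu\scal{V}{\theta}+\lambda(1-|V|^2)}=\Gamma(K)\int_0^1u^{K-2}e^{\lambda(1-u)}f_{K-1}(qu)\dd u=\Gamma(K)\Sigma_0.
\]
So \eqref{eq:drift} becomes $K\Sigma_1\leq b^2\Sigma_0$. Since $\Sigma_0=f_K+\lambda\Sigma_1$, this is $K\Sigma_1\leq f_K$. Substituting $\Sigma_1=f_{K+1}+\lambda\Sigma_2$ and $f_K=Kf_{K+1}+qf_{K+2}$, we are left with
\[
\Sigma_2\leq\frac{r^2}{b^2}f_{K+2}.
\]
The increasing function $\rho\mapsto\rho(K+q\rho)$ takes the value $\rho_{K+1}/\rho_K\leq1$ at $\rho_{K+1}$, and the value $b^2+a^2r^2\geq1$ at $b^2/K$. Hence $\lambda\rho_{K+j}\leq\lambda\rho_{K+1}\leq a^2$ for all $j\geq1$. Summing a geometric series, $\Sigma_2\leq f_{K+2}/b^2$, which is enough since $r\geq1$.
\end{proof}

\begin{proposition}\label{prop:ind}
Let $n\geq2$ and $C>0$. Suppose that the inequality
\[
\p{\Big|\sum_j a_jV_j\Big|\geq t}\leq C\,\p{|G|\geq t\sqrt D}
\]
holds for all unit vectors $a\in\R^{n-1}$ and all $t>0$. Then it holds for all unit vectors $a\in\R^n$ and all $t\geq t_*$.
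\end{proposition}
\begin{proof}
We can assume that $0<a_n<1$. Write the sum as $a_nV_n+bS$, where $b=\sqrt{1-a_n^2}$ and $S$ is a normalised sum of $n-1$ terms. For $|v|<t$ and a unit vector $\theta$, the set $\{r\geq0:\ |v+r\theta|\geq t\}$ is a half-line $[r_0,\infty)$ with $r_0>0$. We condition on $V_n$ and on the direction of $S$, which is uniform and independent of $|S|$. The hypothesis then gives
\[
\p{|a_nV_n+bS|\geq t}\leq C\,\p{\big|a_nV_n+bG/\sqrt D\big|\geq t},
\]
and Lemma \ref{lm:step} applies.
\end{proof}

\section{Spheres: Proof of Theorem \ref{thm:spheres}}\label{sec:spheres}

Let $k=d/2$ and $X=|\sum a_j\xi_j|^2$. The variable $\Gamma_k=|G|^2/2$ has the gamma density $u^{k-1}e^{-u}/\Gamma(k)$. For $t\leq1$, the right hand side of \eqref{eq:spheres} is at least $1$, which also settles the case $n=1$. By induction and Proposition \ref{prop:ind}, it remains to consider $t^2=x=1+z/k$ with $0<z<1$. Our goal is thus
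\begin{equation}\label{eq:window}
\p{X\geq x}\leq h_k(z),\qquad\text{where}\quad h_k(z)=\frac{\p{\Gamma_k\geq k+z}}{\p{\Gamma_k\geq k}}.
\end{equation}

We need two properties of $h_k$. First, it is log-concave, as $k\geq1$. So a log-convex function lies below $h_k$ on $[0,1]$ as soon as it does at both endpoints. Second, $h_k(z)$ is nondecreasing in $k$. Indeed, the logarithmic derivative $\frac{k-1}{k+u}-1$ of the density of $\Gamma_k-k$ increases with $k$ for $u\geq0$, so these densities have monotone likelihood ratios on $[0,\infty)$. We record the values
\begin{gather*}
h_1(1)=\frac1e,\qquad h_{3/2}(1)=\frac{0.17179..}{0.39162..}>0.438,\qquad h_2(1)=\frac{4}{3e}>0.49,\\
h_3(1)=\frac{26}{17e}>0.56,\qquad h_5(1)=\frac{920}{523e}>0.64.
\end{gather*}

\subsection{Dimensions $d\geq3$}

We use Section \ref{sec:logconc} with $m=d-2$, so $\kappa=k-1$. By Lemma \ref{lm:formula}, we need a lower bound on $\p{X<x}=w\Psi$, where $\Psi=\Psi(x)$. If $\alpha=0$, this probability is $1$, so let $\alpha=\kappa(1-w)>0$.

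\medskip
\emph{The case $d\geq6$.} Put $u=\frac{kx\alpha}{\kappa(\alpha+1)}$. By \eqref{eq:tangent}, $\Psi\geq u^\alpha$. In particular $u\leq1$, which means that $w\geq w_0=\frac{z}{1+z}$. Since $\log u\geq1-1/u$,
\[
\p{X<x}\geq w\exp\Big(\alpha-\frac{\kappa(\alpha+1)}{kx}\Big).
\]
The exponent is affine in $w$, so the right hand side is log-concave on $[w_0,1]$. It equals $w_0$ at $w_0$ and $e^{-\kappa/(kx)}$ at $1$. Therefore,
\[
\p{X\geq x}\leq\max\Big\{\frac1{1+z},\ 1-e^{-\kappa/k}\Big\}.
\]
The first term is log-convex, with the values $1$ and $\frac12<h_3(1)$ at the endpoints. The second is at most $1-e^{-4/5}<h_3(1)$ when $3\leq k\leq5$, and at most $1-e^{-1}<h_5(1)$ when $k\geq5$. This proves \eqref{eq:window}.

\medskip
\emph{The case $3\leq d\leq5$.} We add \eqref{eq:lower-part} to the trivial bound $\E[Z\1_{\{Z>x\}}]\geq x(1-\Psi)$. Since $\E Z=\kappa/k$, rearranging gives
\[
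\Psi\geq\frac{1+z}{k+z}\Big(1+\frac{\kappa(1-w)}{1-w/(d+1)}\Big).
\]
Let $c=\frac{d}{d+1}$. The right hand side decreases in $w$ and equals $1$ at $w_0=\frac{z}{z+c}$, so $w\geq w_0$. After multiplication by $w$, it becomes concave on $[0,1]$. Looking at the endpoints of $[w_0,1]$, we get $w\Psi\geq\min\{w_0,\frac{1+z}{k+z}\}$, that is
\[
\p{X\geq x}\leq\max\Big\{\frac{c}{c+z},\ \frac{\kappa}{k+z}\Big\}=\frac{c}{c+z}.
\]
The last equality holds because $\kappa z\leq\frac32z\leq c(1+z)$. The bound is log-convex and equals $1$ at $z=0$. At $z=1$ it equals $\frac37<h_{3/2}(1)$ for $d=3$, and it is at most $\frac5{11}<h_2(1)$ for $d=4,5$. This proves \eqref{eq:window}.

\subsection{Dimension $d=2$}

There is no room to project, so we split the sum into two blocks instead. Let
\[
\phi(s)=1-\tfrac49s-\tfrac59s^2,\qquad \tilde\phi(s)=1-\tfrac49s-\tfrac{10}9s^2.
\]
Both functions are concave. On $[0,\infty)$, the first is positive exactly on $[0,1)$, and the second is positive at least on $[0,\frac23]$.

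\begin{lemma}\label{lm:two}
For $u,v\in[0,1)$, we have $\p{|\sqrt u\,\xi_1+\sqrt v\,\xi_2|<1}\geq\phi(u)\phi(v)$.
\end{lemma}
\begin{proof}
Call the probability $P$ and let $s=\frac{u+v}{2}$. By concavity, it suffices to show that $P\geq\phi(s)^2$. If $\sqrt u+\sqrt v\leq1$, then $P=1$. Otherwise,
\[
P=\frac12+\frac1\pi\arcsin\frac{1-2s}{2\sqrt{uv}}.
\]
If $s\leq\frac12$, then $P\geq\frac12-\frac1\pi+\frac1{2\pi s}$, whereas
\[
\phi(s)^2=1-\tfrac89s-\tfrac{74-40s-25s^2}{81}s^2\leq1-\tfrac89s-\tfrac7{12}s^2\leq\tfrac{115}{108}-\tfrac{23}{18}s.
\]
The last step is $(s-\frac13)^2\geq0$. By the AM-GM inequality,
\[
P+\tfrac{23}{18}s\geq\tfrac12-\tfrac1\pi+\tfrac13\sqrt{23/\pi}>1.08>\tfrac{115}{108}.
\]
If $s=\frac{1+\epsilon}{2}$ with $0<\epsilon<1$, then $uv\geq\epsilon$, because $(1-u)(1-v)\geq0$. Using $\arcsin y\leq\frac\pi3y$ on $[0,\frac12]$, we get $P\geq\frac12-\frac{\sqrt\epsilon}{6}\geq\frac{5-\epsilon}{12}$. On the other hand,
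\[
\phi(s)^2=\big(\tfrac{23}{36}\big)^2(1-\epsilon)^2\big(1+\tfrac{5}{23}\epsilon\big)^2\leq\tfrac5{12}(1-\epsilon).\qedhere
\]
\end{proof}

Let $\sigma=1/x\in(\frac12,1)$. Write $\sum a_j\xi_j=A+B$, with $A$ and $B$ sums over complementary sets of indices, and let $v=\E|A|^2$. Conditioning on $|A|$ and $|B|$, the lemma gives
\[
\p{X<x}\geq\E\phi_+(\sigma|A|^2)\cdot\E\phi_+(\sigma|B|^2),\qquad \phi_+=\max\{\phi,0\}.
\]
Expanding the fourth power shows that $\E|A|^4\leq2v^2$. So the first factor is at least $\tilde\phi(\sigma v)$, and similarly for the second. Note also that
\[
\tilde\phi\big(\tfrac\sigma3\big)\tilde\phi\big(\tfrac{2\sigma}3\big)=\phi(\sigma)+\frac{(12+10\sigma)(24+40\sigma)-405}{81^2}\,\sigma^2\geq\phi(\sigma).
\]
If all $a_j^2\leq\frac23$, we can choose the blocks so that $v\in[\frac13,\frac23]$, and we use the lower bound $\tilde\phi(\sigma v)\tilde\phi(\sigma(1-v))$. Otherwise, we let $A$ be the largest term alone, so $v\in[\frac23,1]$, and we use $\phi(\sigma v)\tilde\phi(\sigma(1-v))$. In either case the bound is log-concave in $v$ and at least $\phi(\sigma)$ at both endpoints. Hence,
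\[
\p{X\geq x}\leq\frac{4}{9x}+\frac{5}{9x^2}.
\]
This function is log-convex, equals $1$ at $x=1$ and $\frac{13}{36}<\frac1e$ at $x=2$. So \eqref{eq:window} holds, and Theorem \ref{thm:spheres} is proved.\qed

\section{Balls: Proof of Theorem \ref{thm:balls}}\label{sec:balls}

Let $k=d/2$, $K=k+1$ and $F(x)=\p{\Gamma_k\geq Kx}$. We now use Section \ref{sec:logconc} with $m=d$, so $\kappa=k$. We want to show that $1-\Psi\leq C_d'F$.

\subsection{Reduction to a point of contact}

Suppose that this fails, and take a counterexample with the smallest $n$. Then $n\geq2$ and all $a_j\neq0$. The density of the sum is continuous, so $\Psi$ is continuously differentiable on $(0,\infty)$. The ratio $(1-\Psi)/F$ attains its maximum $C>C_d'$ at some point $x_1$. By Corollary \ref{cor:small} and Proposition \ref{prop:ind},
\[
e^{-1/K}<x_1<1.
\]
The functions $\Psi$ and $\Phi=1-CF$ agree at $x_1$, together with their derivatives. On the half-line $(x_-,\infty)$ where $\Phi>0$, we define
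\[
\alpha(x)=\frac{x\Phi'(x)}{\Phi(x)},\qquad M(x)=\frac{\alpha(x)}{\alpha(x)+1}\,x\,\Phi(x)^{-1/\alpha(x)}.
\]
Inequality \eqref{eq:tangent} at $x_1$ now involves only the Gaussian tail:
\begin{equation}\label{eq:contact}
M(x_1)\leq\frac kK-\delta,\qquad\text{where}\quad\delta=x_1^2\Phi'(x_1)\frac{1-\alpha(x_1)/k}{(d+3)(1+\alpha(x_1))^2}\geq0.
\end{equation}

\medskip
\textbf{Claim 1.} The function $\alpha$ is decreasing, and $M(x)\leq\frac kK-\delta$ for all $x\in[x_1,1]$.

\begin{proof}
Since $\Phi'$ is proportional to $x^{k-1}e^{-Kx}$, we have $(x\Phi')'=(k-Kx)\Phi'$. Integrating from $x_-$ to $x$ gives $\alpha>k-Kx$, and so
\[
x\alpha'=\alpha(k-Kx-\alpha)<0.
\]
Let $\Theta=\log\Phi+\frac{\alpha}{\alpha+1}$. Differentiation yields
\[
(\log M)'=\frac{\alpha'}{\alpha^2}\,\Theta,\qquad x\Theta'=\frac{\alpha\big(\alpha^2+\alpha+K(1-x)\big)}{(\alpha+1)^2}.
\]
Thus $\Theta$ increases on $(x_-,1]$, and once $M$ starts to decrease, it decreases up to $1$. In view of \eqref{eq:contact}, it remains to find $x_2\leq x_1$ with $M(x_2)>k/K$.

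At $x_*=e^{-1/K}$ we have $\Phi(x_*)<x_*^k\leq\Psi(x_*)\leq\Phi(x_1)$, by $C>C_d'$ and Corollary \ref{cor:small}. So $\Phi(x_2)=e^{-k/K}$ for some $x_2\in(x_*,x_1]$. Writing $\tau=1/\alpha$, we obtain
\[
M(x_2)\geq x_2\min_{\tau>0}\frac{e^{\tau k/K}}{1+\tau}=x_2e^{1/K}\frac kK>\frac kK.\qedhere
\]
\end{proof}

We shall contradict Claim 1 at $x=1$. Put $T(x)=CF(x)$ and $\eta(x)=-xF'(x)/F(x)$. Then $\alpha=\frac{\eta T}{1-T}$ and $M(x)=xH(T(x),\eta(x))$, where
\[
H(T,\eta)=\frac{e^{\beta\tau}}{1+\tau},\qquad \beta=-\log(1-T),\qquad \tau=\frac{1-T}{\eta T}.
\]
The expression $e^{\beta\tau}/(1+\tau)$ increases in $\beta$, and decreases in $\tau$ as long as $\beta(1+\tau)\leq1$. Consequently, if a pair $(T_0,\eta_0)$ satisfies $\beta_0(1+\tau_0)\leq1$, then
\begin{equation}\label{eq:mono}
H(T,\eta)\geq H(T_0,\eta_0)\qquad\text{for } T_0\leq T<1,\ \eta\geq\eta_0.
\end{equation}
Every numerical pair used below satisfies this condition. Moreover, by the definition of $C_d'$,
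\begin{equation}\label{eq:T}
T(x)\geq(1-x_0^k)\frac{F(x)}{F(x_0)},\qquad 0<x_0<1.
\end{equation}
We take $x_0=\frac12$ for $d=2$, $x_0=\frac35$ for $d=3,4$, and $x_0=1-\frac{3}{2K}$ for $d\geq5$.

\medskip
\textbf{Claim 2.} For $K\geq3$ and $x_0=1-\frac3{2K}$, the four quantities $1-x_0^k$, $F(1)/F(x_0)$, $\eta(1)$ and $J=k/\eta(1)$ are nondecreasing in $K$.

\begin{proof}
With $y=\frac3{2K}\leq\frac12$, the derivative of $\log x_0^k$ in $K$ is
\[
\log(1-y)+\frac{y(1-2y/3)}{1-y}\leq-\frac{2y}{2-y}+\frac{y(1-2y/3)}{1-y}\leq0.
\]
The density of $\Gamma_k-K$ is proportional to $\omega(u)=(1+u/K)^{K-2}e^{-u}$. Its logarithmic derivative $\frac{K-2}{K+u}-1$ increases with $K$ for $u>-2$, and $\omega(0)=1$. This gives the monotonicity of
\[
\frac{F(1)}{F(x_0)}=\frac{\int_0^\infty\omega}{\int_{-3/2}^\infty\omega}\qquad\text{and}\qquad J=\frac kK\int_0^\infty\omega.
\]
Finally, $1/\eta(1)=\int_1^\infty u^{-2}(ue^{1-u})^K\dd u$ decreases in $K$.
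\end{proof}

\subsection{Dimensions $d\geq24$}

Here $K\geq13$. By Claim 2, $1-x_0^k\geq\frac34$ (its value at $K=3$), and $J$ is at least its value at $K=13$,
\[
J\geq\frac{12}{13}+\frac{12\cdot11}{13^2}+\dots+\frac{12!}{13^{12}}>3.2.
\]
Next,
\[
\frac kK\int_{-3/2}^0\omega\leq\int_0^{3/2}e^{(2u-1)/K}\dd u<1.6,
\]
since the last integral is convex in $1/K$, with the values $1.5$ at $0$ and $1.56..$ at $\frac1{13}$. So, by \eqref{eq:T}, the number $T=T(1)$ satisfies
\begin{equation}\label{eq:TJ}
T\geq\frac34\cdot\frac{J}{J+1.6}\geq\frac12.
\end{equation}
We have $1/M(1)\leq\frac{1+\tau}{1+\beta\tau}\leq1+(1-\beta)_+\tau$, with $\tau=\frac{(1-T)J}{kT}$. Thus $M(1)>k/K$ will follow from
\[
(1-T)\big(1+\log(1-T)\big)J<T.
\]
This is clear if $T\geq1-\frac1e$. Otherwise, \eqref{eq:TJ} gives $J\leq\frac{1.6\,T}{3/4-T}$, and it suffices that
\[
1.6\,(1-T)\big(1+\log(1-T)\big)<\tfrac34-T,\qquad \tfrac12\leq T\leq1-\tfrac1e.
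\]
The left hand side is convex, and its values at the endpoints are $0.245..$ and $0$, so the inequality holds. This contradicts Claim 1.

\subsection{Dimensions $4\leq d\leq23$}

Each row of the following table lists lower bounds $T_0$ for the right hand side of \eqref{eq:T} at $x=1$, and $\eta_0$ for $\eta(1)$. They are computed at the smallest $d$ of the row, and by Claim 2 they hold throughout the row. Only the standard chi-square tails $F(x)=\p{|G|^2\geq(d+2)x}$ and elementary functions are involved.

\begin{center}
\begin{tabular}{c|cccc}
$d$ & $T_0$ & $\eta_0$ & $H(T_0,\eta_0)>$ & $k/K\leq$\\\hline
2 & 0.1839 & 2 & 0.487 & 0.500\\
3 & 0.234 & 2.13 & 0.593 & 0.600\\\hline
4 & 0.275 & 2.25 & 0.671 & 0.667\\
5 & 0.302 & 2.35 & 0.717 & 0.715\\
6 & 0.330 & 2.46 & 0.762 & 0.750\\
7 & 0.354 & 2.55 & 0.796 & 0.778\\
8--9 & 0.375 & 2.64 & 0.824 & 0.819\\
10--11 & 0.408 & 2.81 & 0.864 & 0.847\\
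12--15 & 0.434 & 2.97 & 0.892 & 0.883\\
16--23 & 0.473 & 3.25 & 0.927 & 0.920
\end{tabular}
\end{center}

For $4\leq d\leq23$, \eqref{eq:mono} gives $M(1)>k/K$, which again contradicts Claim 1.

\subsection{Dimensions $d=2,3$}

The first two rows of the table leave a gap, which we close using the term $\delta$. Note that $x^2\Phi'(x)=x\eta(x)T(x)$ is proportional to $(xe^{-x})^K$, so it increases on $(0,1]$.

Let $d=2$, so that $F(x)=e^{-2x}$ and $\eta(x)=2x$. Since $H(0.19,2)>0.5003$, Claim 1 and \eqref{eq:mono} force $T(1)<0.19$. Together with \eqref{eq:T}, this gives $0.2246<T(0.9)<0.2321$. Then
\[
M(0.9)\geq0.9\,H(0.2246,1.8)>0.502,
\]
so $x_1>0.9$ by Claim 1. It follows that $\alpha(x_1)\leq\alpha(0.9)<0.545$ and $x_1^2\Phi'(x_1)>0.363$. Hence $\delta>0.0138$ and $M(1)+\delta>\frac12$, a contradiction.

Let $d=3$. Here $F(1)=0.17179..$, $F(0.8)=0.26146..$ and $1.65<\eta(0.8)<1.652$. Since $H(0.24,2.13)>0.604$, we get as before $T(1)<0.24$, and so $0.357<T(0.8)<0.366$. Then
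\[
M(0.8)\geq0.8\,H(0.357,1.65)>0.61,
\]
so $x_1>0.8$. It follows that $\alpha(x_1)<0.954$ and $x_1^2\Phi'(x_1)>0.471$. Hence $\delta>0.0074$ and $M(1)+\delta>\frac35$. This last contradiction proves Theorem \ref{thm:balls}.\qed

\end{document}
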